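\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\len}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}

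\title[Zero divisors over noncommutative local rings]{Zero divisors, intersections and modules of finite projective dimension over noncommutative local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zero-divisor conjecture, intersection theorem, Noether algebras, Cohen--Macaulay orders}
\subjclass[2020]{16E10, 16E65, 13D22}

\begin{abstract}
Let $\K$ be a field. We construct a local $\K$-algebra $A$, free of finite rank over a central power series ring in four variables, and a nonzero $A$-module of projective dimension three on which a central zero divisor of $A$ acts injectively. Thus Auslander's zero-divisor conjecture and the intersection theorem of Peskine and Szpiro are false for noncommutative local rings finite over their centers, even for Gorenstein ones. For unmixed algebras we prove the zero-divisor conjecture in projective dimension at most two, and in the connected graded case.
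\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian local ring, and let $M\ne 0$ be a finitely generated module of finite projective dimension. Auslander's \emph{zero-divisor conjecture}, which grew out of \cite{Aus}, asserts that every element that is regular on $M$ is regular on $R$. Peskine and Szpiro \cite{PS} derived it from their \emph{intersection theorem}: if $N$ is finitely generated and $N\tsr_RM$ has finite length, then $\dim N\le \pd M$. Both statements are now known in full, by \cite{PS}, \cite{Ho} and \cite{Ro}.

Much of homological commutative algebra survives for \emph{local Noether algebras}, that is, for noncommutative local rings that are finite modules over a noetherian center. (Definitions are collected in Section 2.) The Auslander--Buchsbaum formula and Bass's formula for injective dimension hold for these rings, there is a theory of Bass numbers, and finite global dimension forces the Cohen--Macaulay property; see \cite{BH}, \cite{GN}, \cite{Va}, \cite{WZ}. The proofs of the two theorems above rely on the Frobenius map or on big Cohen--Macaulay modules, and they do not carry over. In this paper we settle the following two problems, for which we know of no earlier answer.

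\begin{problem}\label{prob zd}
Let $A$ be a local Noether algebra and $M\neq0$ a finitely generated $A$-module of finite projective dimension. If a central element is regular on $M$, must it be regular on $A$?
\end{problem}

\begin{problem}\label{prob int}
With $A$ and $M$ as above, let $N$ be a finitely generated right $A$-module such that $N\tsr_AM$ has finite length. Must $\dim N\le \pd M$?
\end{problem}

It is essential that $A$ be local and $s$ be regular on a module of finite projective dimension over all of $A$: the semilocal ring $\K\times\K[[s]]$ already violates the first statement for trivial reasons. Our main result is that the answer to Problem \ref{prob zd} is negative for local rings too.

\begin{thm}[Theorem \ref{main}, Corollary \ref{symmetric}]\label{introMain}
Let $\K$ be any field. There exist a local $\K$-algebra $A$, free of finite rank over a central subring $\K[[z_1,z_2,z_3,z_4]]$, a central element $s\in A$, and an exact sequence
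$$0\to A\to A^3\to A^3\to A\to M\to 0$$
with $M\ne0$, such that $s$ is regular on $M$ and is a zero divisor in $A$. The algebra $A$ can be chosen to be semiprime. It can instead be chosen to be symmetric, hence Gorenstein.
\end{thm}

The same example answers Problem \ref{prob int}, and its tensor powers show that both statements fail by arbitrarily large amounts.

\begin{thm}[Corollary \ref{powers}]\label{introInt}
For every $j\ge1$ there exist a symmetric local Noether algebra $A$ of dimension $4j$, a Cohen--Macaulay $A$-module $M$ with $\pd M=3j$ and $\dim M=j$, and a central $M$-regular sequence $s_1,\dots,s_j$ that annihilates a nonzero element of $A$. The module $N=A/(s_1,\dots,s_j)A$ has dimension $4j$, and $N\tsr_AM$ has finite length.
\end{thm}

In particular, the dimension inequality $\dim M+\dim N\le\dim A$ fails. Ma \cite{Ma} recently disproved this inequality for commutative rings. However, as noted in \cite{Ma}, over a commutative ring it does hold for perfect modules, and so for Cohen--Macaulay modules of finite projective dimension over Cohen--Macaulay rings.

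The construction takes place in Sections 3, 4 and 5. In Section 4 we start from an algebra with four simple modules over a three-dimensional quadric cone. It carries complexes of length two with homology of finite length, and we enlarge it to a Cohen--Macaulay algebra by attaching new components. Gluing a power series ring along a divisor and patching complexes in the manner of Milnor \cite{Mi} is also the method of \cite{Ma}. The new step is the passage from four simple modules to one. In Section 3 we show that a suitable complex, after adding contractible summands, can be written with triangular matrices whose diagonal entries do not distinguish the simple modules. In Section 5 we use this to descend the complex to a local Cohen--Macaulay subalgebra of a matrix algebra.

Section 6 contains positive results. They show that Theorem \ref{introMain} is optimal among Cohen--Macaulay algebras, and that it has no graded analogue for such algebras.

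\begin{thm}[Propositions \ref{pd one}, \ref{pd two} and \ref{graded}]\label{introPositive}
Problem \ref{prob zd} has a positive answer in each of the following cases.
\begin{enumerate}
\item $\pd M\le1$.
\item $\pd M=2$ and $A$ is unmixed.
\item $A$ is connected graded (rather than local) and unmixed, $M$ is graded, and the central element is homogeneous.
\end{enumerate}
\end{thm}

\section{Preliminaries}

We fix a field $\K$. Modules are finitely generated left modules unless we say otherwise. Free modules consist of row vectors, and maps between them are right multiplications by matrices. Complexes are indexed homologically, and $F[1]_i=F_{i-1}$.

\subsection{Noether algebras}
Let $O$ be a commutative noetherian complete local ring. A \emph{Noether algebra} is an $O$-algebra $A$ that is finitely generated as an $O$-module. Such a ring is semiperfect. Support, dimension, depth and local cohomology $H^i_\m$ of $A$-modules are computed over $O$. Dimension, depth and local cohomology do not change when $O$ is replaced by another central subring of the same kind.

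We call $A$ \emph{local} if $A/\rad A$ is a division ring. In that case projective modules are free, and Nakayama's lemma gives $N\tsr_AM\neq0$ whenever $N$ and $M$ are nonzero. We call $A$ \emph{unmixed} if $\dim O/\p=\dim A$ for every associated prime $\p$ of the $O$-module $A$, and \emph{Cohen--Macaulay} if $\depth A=\dim A$. Cohen--Macaulay algebras are unmixed. If $O$ has coefficient field $\K$, then $A$ is Cohen--Macaulay of dimension $n$ exactly when it is free of finite rank over a central subring $Z=\K[[z_1,\dots,z_n]]$. Such an algebra is \emph{symmetric} if $\Hom_Z(A,Z)\cong A$ as bimodules. It then has injective dimension $n$ on both sides.

We use the following case of the acyclicity lemma of \cite{PS}.

\begin{lemma}\label{acyclicity}
Let $0\to N_p\to\cdots\to N_0\to0$ be a complex of finitely generated modules of depth at least $p$ over a commutative noetherian local ring. If its homology in positive degrees has finite length, then that homology is zero.
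\end{lemma}

We write $K(a_1,\dots,a_j)$ for a Koszul complex.

\begin{cor}\label{regular sequence}
Let $A$ be a Cohen--Macaulay Noether algebra of dimension $p+j$, and let $F$ be a complex of free $A$-modules in degrees $0,\dots,p$. Let $s_1,\dots,s_j\in\rad A$ be central elements such that $F\tsr K(s_1,\dots,s_j)$ has homology of finite length. Then $F$ is a resolution of $H_0(F)$, and $s_1,\dots,s_j$ is a regular sequence on $H_0(F)$.
\end{cor}

\begin{proof}
By Lemma \ref{acyclicity}, $F\tsr K(s_1,\dots,s_j)$ has homology only in degree $0$. Put $F'=F\tsr K(s_1,\dots,s_{j-1})$. The long exact sequence shows that $s_j$ is surjective on $H_i(F')$ for $i>0$ and injective on $H_0(F')$. So $H_i(F')=0$ for $i>0$ by Nakayama's lemma. Now repeat the argument with $s_{j-1},\dots,s_1$.
\end{proof}

The next lemma lets us lift a complex in a prescribed basis.

\begin{lemma}\label{lifting}
Let $\pi:B\to C$ be a surjection of Noether algebras with $\ker\pi\subseteq\rad B$. Let $F$ be a bounded complex of projective $B$-modules, and let $L$ be a bounded complex of free $C$-modules homotopy equivalent to $C\tsr_BF$. Then the matrices of $L$ lift to matrices over $B$ that define a complex $\widetilde L$ homotopy equivalent to $F$.
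\end{lemma}

\begin{proof}
Over a semiperfect ring, a bounded complex of projectives is the direct sum of a minimal complex and of complexes of the form $U\xrightarrow{1}U$. The minimal summand is determined up to isomorphism by the homotopy type. We may assume that $F$ is minimal. Then $C\tsr_BF$ is minimal, so $L\cong (C\tsr_BF)\oplus L'$, where $L'$ is a sum of complexes $U\xrightarrow{1}U$. Projective $C$-modules lift to $B$, so $L'$ lifts to a contractible complex $\widetilde L'$ of projectives. Put $\widetilde L=F\oplus \widetilde L'$. Each $\widetilde L_i$ is projective and reduces to the free module $L_i$. By Nakayama's lemma, any lift of the given basis of $L_i$ is a basis of $\widetilde L_i$.
\end{proof}

\subsection{Matrix algebras of graded rings}
Let $S$ be a commutative ring graded by an abelian group, and let $W$ be a finite subset of that group. Define
$$S\la W\ra=\{(a_{ww'})_{w,w'\in W} : a_{ww'}\in S_{w-w'}\}.$$
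This is a subring of a matrix ring over $S$, and $S_0$ is central in it. We denote its diagonal idempotents by $e_w$. If $X$ is a graded $S$-module, then the space of columns $X\la W\ra=\bigoplus_{w\in W}X_w$ is a left $S\la W\ra$-module. The functor $X\mapsto X\la W\ra$ is exact. For $w\in W$ it sends the free module $S(-w)$, generated in degree $w$, to the projective module $S\la W\ra e_w$.

\section{Triangular complexes}

For the rest of the paper, $Q=\K[[u,v]]$ is graded by $\Z/4$ with $\deg u=\deg v=1$, and
$$C=Q\la \Z/4\ra.$$
We regard $Q$ as a subring of $C$ by sending $q$ to the matrix whose $(w,w')$ entry is the component of $q$ in degree $w-w'$. Then $C$ is free as a left and as a right $Q$-module, with basis $e_0,e_1,e_2,e_3$.

The set $uC=Cu$ is the ideal of matrices in $C$ with all entries divisible by $u$, and similarly for $v$. We have $\rad C=uC+vC$. Thus
$$\Sigma=C/\rad C=\Sigma_0\oplus\Sigma_1\oplus\Sigma_2\oplus\Sigma_3$$
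is the sum of the four simple modules, and $C\tsr_QK(u,v)$ is a free resolution of $\Sigma$.

\begin{lemma}\label{padding}
Let $H$ be a $C$-module of finite length that has $\Sigma$ both as a submodule and as a quotient. Then there exist an integer $r$, filtered $C$-modules
$$0=X_0\subset\cdots\subset X_r=X,\qquad 0=X'_0\subset\cdots\subset X'_r=X',$$
and a homomorphism $\tau:X\to X'$ such that
\begin{enumerate}
\item $X_j/X_{j-1}\cong X'_j/X'_{j-1}\cong\Sigma$ for $1\le j\le r$;
\item $\tau(X_j)\subseteq X'_{j-1}$ for $1\le j\le r$;
\item $\cone(\tau)$ is quasi-isomorphic to $H\oplus H[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\len H-3$ and $r=2\ell$. By hypothesis we can choose increasing filtrations $(U_j)_{0\le j\le r}$ and $(U'_j)_{0\le j\le r}$ of $H$ as follows.
\begin{itemize}
\item $U_0=0$, $U_1\cong\Sigma$, the factors $U_j/U_{j-1}$ are simple for $2\le j\le\ell$, and $U_j=H$ for $j\ge\ell$.
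\item $U'_j=0$ for $j\le\ell$, the factors $U'_j/U'_{j-1}$ are simple for $\ell<j<r$, $U'_r=H$, and $H/U'_{r-1}\cong\Sigma$.
\end{itemize}
Let $m_w$, $a_w(j)$ and $a'_w(j)$ be the multiplicities of $\Sigma_w$ in $H$, $U_j$ and $U'_j$. The functions $a_w$ and $a'_w$ go from $0$ to $m_w$ in steps of $0$ or $1$. We claim that
\[
a'_w(j-1)<a_w(j)\qquad\text{for }1\le j\le r. \tag{$*$}
\]
Indeed, if $j\le\ell$, then the left side is $0$ and the right side is at least $1$. If $j>\ell$, then the right side is $m_w$ and the left side is at most $m_w-1$.

Let $Y=\bigoplus_w\Sigma_w^{\,r-m_w}$. Using the first coordinates in each summand, define increasing filtrations of $Y$ by
$$Y_j=\bigoplus_w\Sigma_w^{\,j-a_w(j)},\qquad Y'_j=\bigoplus_w\Sigma_w^{\,j-a'_w(j)}.$$
Put $X_j=U_j\oplus Y_j$ and $X'_j=U'_j\oplus Y'_j$, so that $X=X'=H\oplus Y$. Every factor of these filtrations is semisimple and contains each $\Sigma_w$ exactly once. This proves (1).

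Define $\tau(h,y)=(0,y)$. By $(*)$ we have $Y_j\subseteq Y'_{j-1}$, which gives (2). The cone of $\tau$ is the direct sum of $H\oplus H[1]$ and the cone of the identity of $Y$, which gives (3).
\end{proof}

\begin{defn}
Let $D_r\subseteq M_r(C)$ be the ring of lower triangular matrices whose diagonal entries are all equal and lie in $Q$.
\end{defn}

The strictly lower triangular matrices form a nilpotent ideal $\mathfrak n$ of $D_r$, and $D_r/\mathfrak n=Q$. So $D_r$ is local, with residue field $\K$. Since $1=\sum e_w$ belongs to a $Q$-basis of $C$, the quotient $M_r(C)/D_r$ is a free $Q$-module.

\begin{prop}\label{triangular}
Let $H$ and $r$ be as in Lemma \ref{padding}. There is a complex of free $C$-modules
$$L:\quad 0\to C^r\to (C^r)^3\to (C^r)^3\to C^r\to0,$$
quasi-isomorphic to $H\oplus H[1]$, whose matrices are built from $r\times r$ blocks in $D_r$. Reducing these blocks modulo $\mathfrak n$ gives the matrices of the Koszul complex $K(u,v,0)$ over $Q$.
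\end{prop}

\begin{proof}
By the horseshoe lemma, $X$ has a free resolution $T$ with subcomplexes $0=T^{(0)}\subset\cdots\subset T^{(r)}=T$, such that $T^{(j)}$ resolves $X_j$ and $T^{(j)}/T^{(j-1)}=C\tsr_QK(u,v)$. Let $T'$ be a resolution of $X'$ of the same kind.

We lift $\tau$ to a chain map $\tilde\tau:T\to T'$ with $\tilde\tau(T^{(j)})\subseteq T'^{(j-1)}$, by induction on $j$. The extension from $T^{(j-1)}$ to $T^{(j)}$ exists by the usual comparison argument. Indeed, $T^{(j)}/T^{(j-1)}$ consists of free modules, and $T'^{(j-1)}$ is a resolution of a module containing $\tau(X_j)$.

Let $L=\cone(\tilde\tau)$. It is filtered by the subcomplexes $T'^{(j)}\oplus T^{(j)}[1]$. The map $\tilde\tau$ induces zero on the factors of the filtrations, so each factor of $L$ is $C\tsr_QK(u,v,0)$. Hence $L_i$ has a basis indexed by pairs $(\alpha,j)$, where $\alpha$ runs through the standard basis of $K(u,v,0)_i$ and $1\le j\le r$. The entry of the differential in row $(\alpha,j)$ and column $(\beta,j')$ is zero if $j'>j$. If $j'=j$, it is the $(\alpha,\beta)$ entry of the Koszul differential. Grouping the basis elements according to $\alpha$ gives the required blocks.
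\end{proof}

\section{An algebra with four simple modules}

In this section we construct a Cohen--Macaulay algebra that maps onto $C[[s]]$, together with a complex to which Proposition \ref{triangular} applies.

\subsection{The quadric cone}
Grade $S=\K[x_1,x_2,y_1,y_2]$ by $\deg x_i=1$ and $\deg y_i=-1$. Then $S_0$ is the homogeneous coordinate ring of $\PP^1\times\PP^1$, with homogeneous system of parameters
$$g_1=x_1y_1,\qquad g_2=x_2y_2,\qquad g_3=x_1y_2+x_2y_1.$$
Each $S_\delta$ is a finite module over $\K[g_1,g_2,g_3]$. Put $P=\K[[g_1,g_2,g_3]]$, with maximal ideal $\m_P$, and let
$$W=\{0,1,2,3\},\qquad \Lambda=P\tsr_{\K[g_1,g_2,g_3]}S\la W\ra.$$
This is a Noether algebra of dimension $3$, torsion-free over $P$. Its radical consists of the matrices whose entries have no constant term, and $\Lambda/\rad\Lambda=\K^4$. The algebra $\Lambda$ is not Cohen--Macaulay, because $S_\delta$ is not Cohen--Macaulay for $|\delta|\ge2$. This is a standard example in the theory of modules of covariants; see \cite{St}.

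We need two homomorphisms out of $\Lambda$. First, the substitution
$$(x_1,x_2,y_1,y_2)\mapsto(u,v,u^3,v^3)$$
respects degrees modulo $4$, so it induces $\varphi:\Lambda\to C$. It sends $g_1$ to $u^4$ and $g_2$ to $v^4$, and it induces an isomorphism $\Lambda/\rad\Lambda\to C/\rad C$. Second, the four substitutions that send $(x_1,x_2,y_1,y_2)$ to
$$(1,0,a,b),\qquad(0,1,a,b),\qquad(a,b,1,0),\qquad(a,b,0,1)$$
together induce $\psi:\Lambda\to C'=M_4(\K[[a,b]])^4$. Each of them maps $P$ onto $\K[[a,b]]$. Through $\varphi$ and $\psi$, the rings $C$ and $C'$ are Cohen--Macaulay Noether $P$-algebras of dimension $2$.

\begin{lemma}\label{cohomology}
We have $H^0_\m(\Lambda)=H^1_\m(\Lambda)=0$, and $\psi$ induces an injection $H^2_\m(\Lambda)\to H^2_\m(C')$.
\end{lemma}

\begin{proof}
Local cohomology is unchanged by completion, so we may work with the entries $S_\delta$, where $|\delta|\le3$. On $\PP^1\times\PP^1$ we have $S_\delta=\bigoplus_{j\in\Z}H^0(\cO(\delta+j,j))$. This gives the first statement, and also
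$$H^2_\m(S_\delta)=\bigoplus_{j\in\Z}H^1(\cO(\delta+j,j)).$$
The components of $\psi$ are given by restriction to the four lines $x_2=0$, $x_1=0$, $y_2=0$ and $y_1=0$. So it suffices to show that a nonzero class in $H^1(\cO(\alpha,\beta))$, where $|\alpha-\beta|\le3$, is nonzero on one of these lines.

By the K\"unneth formula and symmetry, we may assume that $\alpha\ge0$ and $\beta\le-2$. Then $\alpha\le1$, and
$$H^1(\cO(\alpha,\beta))=H^0(\PP^1,\cO(\alpha))\tsr H^1(\PP^1,\cO(\beta)).$$
A binary form of degree at most $1$ is determined by its values at $(1,0)$ and $(0,1)$. Hence restriction to the lines $x_2=0$ and $x_1=0$ is injective.
\end{proof}

For $w=0,1$, consider the Koszul complexes on $x_1,x_2$ and on $y_1,y_2$, graded as follows:
\begin{align*}
&0\to S(-w-2)\to S(-w-1)^2\to S(-w)\to0,\\
&0\to S(-w)\to S(-w-1)^2\to S(-w-2)\to0.
\end{align*}
Every generator has its degree in $W$. Take the direct sum of these four complexes, apply $X\mapsto X\la W\ra$, and complete. The result is a complex $G$ of projective $\Lambda$-modules in degrees $0,1,2$.

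\begin{lemma}\label{G}
\
\begin{enumerate}
\item The complex $G_\p$ is contractible for every prime $\p\ne\m_P$ of $P$.
\item The complex $C\tsr_\Lambda G$ is a resolution of a module $H$ of finite length that has $\Sigma$ both as a submodule and as a quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The four complexes resolve shifts of $\K[y_1,y_2]$ and $\K[x_1,x_2]$, whose homogeneous components are finite-dimensional. So $G$ has homology of finite length. A bounded exact complex of projectives is contractible, and (1) follows.

The complex $C\tsr_\Lambda G$ comes in the same way from Koszul complexes on $u,v$ and on $u^3,v^3$. It resolves the module $H$ associated to the graded $Q$-module
$$\bigoplus_{w=0,1}\bigl(Q/(u,v)\bigr)(-w)\ \oplus\ \bigl(Q/(u^3,v^3)\bigr)(-w-2).$$
The generators of the four summands lie in degrees $0,1,2,3$. The socle of $Q/(u^3,v^3)$ is spanned by $u^2v^2$, which has degree $0$ in $\Z/4$. So the socles of the four summands also lie in degrees $0,1,2,3$. This proves (2).
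\end{proof}

\subsection{Attaching components}
Let $s$ be a variable, acting as zero on $\Lambda$, and consider the $P[[s]]$-algebra
$$T=\Lambda\times C'[[s]]\times C[[s]]\times C[[s]]\times C[[s]].$$
Let $B\subseteq T$ be the subalgebra of all $(\lambda,c',c_0,c_1,c_2)$ such that
\begin{align*}
c'&\equiv\psi(\lambda)\pmod s, & c_0&\equiv\varphi(\lambda)\pmod s,\\
c_1&\equiv c_0\pmod u, & c_2&\equiv c_1\pmod v.
\end{align*}
Let $\pi:B\to C[[s]]$ be the projection to $c_2$. We regard $\Lambda$ as a $P$-subalgebra of $B$ through
$$\lambda\mapsto(\lambda,\psi(\lambda),\varphi(\lambda),\varphi(\lambda),\varphi(\lambda)).$$
Thus $\pi$ restricts to $\varphi$ on $\Lambda$.

\begin{prop}\label{B}
\
\begin{enumerate}
\item The algebra $B$ is Cohen--Macaulay of dimension $3$, and $\dim T/B\le2$.
\item The map $\pi$ is surjective, and $\ker\pi\subseteq\rad B$.
\item There is a nonzero $\beta\in\ker\pi$ with $s\beta=0$.
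\end{enumerate}
\end{prop}

\begin{proof}
Put $E=C'\times C$, and let $B_0$ be the image of $B$ in $\Lambda\times E[[s]]$. There is an exact sequence of $P[[s]]$-modules
$$0\to B_0\to\Lambda\oplus E[[s]]\to E\to0,$$
where the last map is $(\lambda,e)\mapsto(\psi(\lambda),\varphi(\lambda))-e(0)$. Here $E$ has depth $2$ and $E[[s]]$ has depth $3$. By Lemma \ref{cohomology} and the long exact sequence, $H^i_\m(B_0)=0$ for $i\le2$. Using $c_1-c_0$ and $c_2-c_1$ as coordinates, we find
$$B\cong B_0\oplus uC[[s]]\oplus vC[[s]]$$
as $P[[s]]$-modules. So $\depth B\ge3=\dim B$. Also $T/B$ is isomorphic to the direct sum of $E$, $(C/uC)[[s]]$ and $(C/vC)[[s]]$, which have dimension $2$. This proves (1).

The image of $\pi$ is $\varphi(\Lambda)+sC[[s]]+uC[[s]]+vC[[s]]$. It equals $C[[s]]$ because $\varphi$ is surjective modulo radicals. Now let $x=(\lambda,c',c_0,c_1,c_2)\in\ker\pi$. The congruences give $\varphi(\lambda)\in\rad C$, so $\lambda\in\rad\Lambda$. Hence $1+\lambda$ is a unit. The other coordinates of $1+x$ are congruent to images of $1+\lambda$ modulo the radicals of their rings, so they are units too. The inverse of $1+x$ in $T$ satisfies the same congruences, so it lies in $B$. This proves (2).

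Finally, $\Lambda$ has dimension $3$ and $E$ has dimension $2$. So there is a nonzero $\lambda$ with $\varphi(\lambda)=0$ and $\psi(\lambda)=0$. Take $\beta=(\lambda,0,0,0,0)$.
\end{proof}

\section{The local counterexample}

We keep the notation of Section 4. Let $t$ be another variable and put $O=P[[s,t]]$. Extend $\pi$ to a map $\pi:B[[t]]\to C[[s]]$ by $t\mapsto0$. It is still surjective, with kernel in the radical.

Apply Proposition \ref{triangular} to the module $H$ of Lemma \ref{G}. This produces an integer $r$ and a complex $L$. Write $D=D_r$, apply $\pi$ to matrices entry by entry, and define
$$A=\{x\in M_r(B[[t]]) : \pi(x)\in D[[s]]\}.$$
This is a Noether $O$-algebra, and there is an exact sequence of $A$-bimodules
\[
0\to A\to M_r(B[[t]])\to V\to0,\qquad V=(M_r(C)/D)[[s]]. \tag{$\dagger$}
\]

\begin{lemma}\label{A}
The algebra $A$ is local with residue field $\K$, Cohen--Macaulay of dimension $4$, and semiprime.
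\end{lemma}

\begin{proof}
The map $\pi:A\to D[[s]]$ is surjective, and its kernel is $J=M_r(\ker\pi)$. The set $1+J$ is a group, so $J\subseteq\rad A$. Since $D[[s]]$ is local with residue field $\K$, so is $A$.

In $(\dagger)$, the middle term is Cohen--Macaulay of dimension $4$ by Proposition \ref{B}. The module $V$ is Cohen--Macaulay of dimension $3$, since $M_r(C)/D$ is free over $Q$. Hence $\depth A=\dim A=4$. In particular, $A$ is free over a central subring $Z=\K[[z_1,z_2,z_3,z_4]]$ of the image of $O$.

The ring $T[[t]]$ is a product of subrings of $4\times4$ matrix rings over commutative domains. Each factor contains the idempotents $e_w$ and has nonzero entries in every position, so each factor is prime. The quotient $M_r(T[[t]])/A$ has dimension at most $3$. So $A$ and the semiprime ring $M_r(T[[t]])$ agree after inverting the nonzero elements of $Z$. Since $A$ is torsion-free over $Z$, it is semiprime.
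\end{proof}

\begin{lemma}\label{F}
There is a complex
$$F:\quad 0\to A\to A^3\to A^3\to A\to0,$$
with matrix entries in $\rad A$, such that $F_\p$ is contractible for every prime $\p$ of $O$ that does not contain $\m_PO+tO$.
\end{lemma}

\begin{proof}
Let $F'$ be the cone of multiplication by $t$ on $B[[t]]\tsr_\Lambda G$. Fix a prime $\p$ as in the statement. Either $t\notin\p$ or $\p\cap P\ne\m_P$, so $F'_\p$ is contractible by Lemma \ref{G}(1).

Since $\pi(t)=0$, we have
$$C[[s]]\tsr_{B[[t]]}F'=C[[s]]\tsr_C\bigl((C\tsr_\Lambda G)\oplus(C\tsr_\Lambda G)[1]\bigr).$$
By Lemma \ref{G}(2), the complex in parentheses is a projective resolution of $H\oplus H[1]$. It is therefore homotopy equivalent to $L$. By Lemma \ref{lifting}, the matrices of $L$ lift to matrices over $B[[t]]$ defining a complex $\widetilde L$ that is homotopy equivalent to $F'$.

The $r\times r$ blocks of these matrices map into $D$, so they are elements of $A$. Reading the blocks as matrix entries, we obtain a complex $F$ of free $A$-modules of ranks $1,3,3,1$. The entries lie in $\rad A$, because their images in $D/\mathfrak n=Q$ are $0$, $\pm u$ or $\pm v$.

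Now tensor $(\dagger)$ with $F$. The complex $M_r(B[[t]])\tsr_AF$ is a direct sum of $r$ copies of $\widetilde L$, so it is exact at $\p$. The right $A$-module $V$ has a finite filtration by the submodules $V\mathfrak n^i$. On each factor, the entries of $F$ act through their images in $Q$. So $V\tsr_AF$ is filtered by Koszul complexes on $u,v,0$. The homology of these complexes is killed by $u$, $v$ and $t$, hence by $\m_PO+tO$. Thus $V\tsr_AF$ is exact at $\p$. It follows that $F_\p$ is exact, and therefore contractible.
\end{proof}

We can now answer Problem \ref{prob zd}.

\begin{thm}\label{main}
The complex $F$ is a minimal free resolution of the nonzero module $M=H_0(F)$. The central element $s$ is regular on $M$, the module $M/sM$ has finite length, and $s$ is a zero divisor in $A$.
\end{thm}

\begin{proof}
The entries of $F$ lie in $\rad A$, so $F$ is minimal and $M\ne0$. The maximal ideal of $O$ is generated by $\m_P$, $t$ and $s$. By Lemma \ref{F}, the complex $F\tsr K(s)$ therefore has homology of finite length. Since $A$ is Cohen--Macaulay of dimension $4$, Corollary \ref{regular sequence} shows that $F$ resolves $M$ and that $s$ is regular on $M$.

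Let $\beta$ be as in Proposition \ref{B}(3). The scalar matrix $\beta\cdot1_r$ is a nonzero element of $A$, and it is killed by $s$.
\end{proof}

\begin{cor}\label{symmetric}
The conclusions of Theorem \ref{main} also hold for the symmetric local algebra $A^\natural=A\ltimes\Hom_Z(A,Z)$ and the complex $A^\natural\tsr_AF$.
\end{cor}

\begin{proof}
The trivial extension $A^\natural$ is local and is free of finite rank over $Z$. It is symmetric, with trace form $(x,f)\mapsto f(1)$. It contains $A$ as an $O$-subalgebra. The complex $A^\natural\tsr_AF$ has the properties in Lemma \ref{F}, so the proof of Theorem \ref{main} applies.
\end{proof}

The case $j=1$ of the next result answers Problem \ref{prob int}.

\begin{cor}\label{powers}
Let $j\ge1$, and let $A_j$ be the completed tensor product over $\K$ of $j$ copies of $A^\natural$. Let $s_1,\dots,s_j$ be the copies of $s$, and let $N_j=A_j/(s_1,\dots,s_j)A_j$. Then $A_j$ is a symmetric local Noether algebra of dimension $4j$, and there is an $A_j$-module $M_j\neq 0$ such that
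\begin{enumerate}
\item $\pd M_j=3j$, and $M_j$ is Cohen--Macaulay of dimension $j$;
\item $s_1,\dots,s_j$ is an $M_j$-regular sequence that annihilates a nonzero element of $A_j$;
\item $N_j\tsr_{A_j}M_j$ has finite length, and $\dim N_j=4j$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Z_j$ be the power series ring on $j$ disjoint copies of the variables of $Z$. Then $A_j$ is the tensor product over $Z_j$ of the $j$ base changes of $A^\natural$. It is local, free over $Z_j$, and symmetric.

Let $F_j$ be the tensor product of the $j$ base changes of $A^\natural\tsr_AF$, and put $M_j=H_0(F_j)$. The complex $F_j$ is minimal of length $3j$. The complex $F_j\tsr K(s_1,\dots,s_j)$ has homology of finite length, because one of its $j$ tensor factors is contractible at any given non-maximal prime of $Z_j$. Corollary \ref{regular sequence} now gives (1), the regularity in (2), and the first part of (3).

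The tensor product of $j$ copies of $\beta\cdot1_r$ is nonzero and is killed by every $s_i$. So the $s_i$ lie in a common associated prime of $A_j$. Since $A_j$ is unmixed, $\dim N_j=4j$.
\end{proof}

\section{Positive results}

We conclude by proving the zero-divisor conjecture in the cases listed in Theorem \ref{introPositive}. In this section $A$ is an arbitrary local Noether algebra, except in Proposition \ref{graded}, where it is graded. We fix a module $M\ne0$ of finite projective dimension and a central nonunit $s$ that is regular on $M$. After enlarging $O$, we may assume that $s\in O$.

Let $I$ be the ideal of elements of $A$ killed by a power of $s$, and put $\bar A=A/I$. Our goal is to show that $I=0$. Since $s$ is regular on $M$, we have $IM=0$. Hence
\[
\bar A\tsr_AM=M,\qquad \Tor^A_{i+1}(\bar A,M)\cong\Tor^A_i(I,M)\quad\text{for } i\ge0. \tag{$\ddagger$}
\]

\begin{prop}\label{pd one}
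If $\pd M\le1$, then $s$ is regular on $A$.
\end{prop}

\begin{proof}
By $(\ddagger)$, the module $I\tsr_AM\cong\Tor_1^A(\bar A,M)$ embeds in a direct sum of copies of $\bar A$, so $s$ is regular on it. It is also killed by a power of $s$. Thus $I\tsr_AM=0$, and $I=0$ because $A$ is local.
\end{proof}

The next proof uses an Euler characteristic argument of the kind found in \cite{PS} for torsion modules of projective dimension two.

\begin{prop}\label{pd two}
If $\pd M=2$ and $A$ is unmixed, then $s$ is regular on $A$.
\end{prop}

\begin{proof}
Suppose that $I\ne0$. Let $b_0,b_1,b_2$ be the ranks in a free resolution of $M$, and put $\chi=b_0-b_1+b_2$. For each minimal prime $\p$ of $\Supp A$ we have $\len M_\p=\chi\cdot\len A_\p$. Since $A$ is unmixed, an associated prime $\p$ of $I$ is such a prime. It contains $s$, and $s$ is regular on the finite length module $M_\p$, so $M_\p=0$. Hence $\chi=0$, and $M$ vanishes at every minimal prime of $\Supp A$.

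Since $A$ is local, $I\tsr_AM\ne0$. Choose a prime $\q$ that is minimal in the support of $\bigoplus_i\Tor_i^A(I,M)$. Then $s\in\q$ and $M_\q\ne0$, so $M_\q$ has positive depth. As $M$ vanishes at the minimal primes, $\dim A_\q\ge2$. Since $A$ is unmixed and $O$ is catenary, every associated prime of $A_\q$ has dimension at least $2$ in $O_\q$. The same holds for $\bar A_\q$, because $\bar A\cong s^nA$ for large $n$.

Localize at $\q$ and drop it from the notation. By Grothendieck's finiteness theorem, $U=H^1_\q(\bar A)$ has finite length. Taking sections over the punctured spectrum gives an exact sequence of finitely generated right $A$-modules
$$0\to\bar A\to\widetilde A\to U\to0,\qquad\depth\widetilde A\ge2.$$
By $(\ddagger)$ and the choice of $\q$, the modules $\Tor_i^A(\widetilde A,M)$ have finite length for $i>0$. They vanish by Lemma \ref{acyclicity}. Therefore $\Tor_1^A(U,M)$ embeds in $\bar A\tsr_AM=M$, and it is zero because $M$ has positive depth. Now
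$$\len\Tor^A_0(U,M)+\len\Tor^A_2(U,M)=\chi\cdot\len U=0.$$
So all the modules $\Tor_i^A(U,M)$ vanish, and hence $\Tor^A_i(\bar A,M)=0$ for $i>0$. By $(\ddagger)$, all the modules $\Tor_i^A(I,M)$ vanish. This contradicts the choice of $\q$.
\end{proof}

In the graded case we adapt the Hilbert series method of \cite{PS2}. We write $h_X$ for the Hilbert series of $X$. Its pole at $1$ has order $\dim X$.

\begin{prop}\label{graded}
Let $A$ be a connected graded $\K$-algebra that is finite over a finitely generated graded central subalgebra $O$, and assume that $A$ is unmixed. Let $M\ne0$ be a graded module of finite projective dimension. If $s\in O$ is homogeneous of positive degree and regular on $M$, then $s$ is regular on $A$.
\end{prop}

\begin{proof}
Suppose that $I\ne0$. Then $\dim I=\dim A$, so $h_I/h_A$ has neither a zero nor a pole at $1$. A finite graded free resolution of $M$ gives
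$$\sum_i(-1)^ih_{\Tor_i^A(I,M)}=h_Mh_I/h_A.$$
The right side has a pole of order $\dim M\ge1$ at $1$. But each $\Tor_i^A(I,M)$ is supported in $\Supp M/sM$, which has dimension $\dim M-1$. This is a contradiction.
\end{proof}

\begin{rmk}
The Auslander--Buchsbaum formula $\pd M+\depth M=\depth A$ holds for local Noether algebras (see \cite{WZ}). By Propositions \ref{pd one} and \ref{pd two}, a Cohen--Macaulay counterexample to the zero-divisor conjecture has $\pd M\ge3$, and so $\dim A\ge4$. The example in Theorem \ref{main} attains both bounds. We do not know whether the unmixedness hypothesis can be removed from Propositions \ref{pd two} and \ref{graded}.
\end{rmk}

\end{document}
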